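\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Splitting masses among thieves with few hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many hyperplanes do $r$ thieves need in order to share $m$ measures in $\rr^d$ fairly, if each thief takes a union of cells of the arrangement? We prove that the answer is $m(r-1)/d+O_d(\omega(r))$, where $\omega(r)$ is the number of primes dividing $r$. The error does not depend on $m$, and the case $d=1$ is Alon's necklace splitting theorem.

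For two thieves, this shows that the number of hyperplanes predicted by Langerman's conjecture, which is false for chessboard colorings, is correct up to an additive constant in every dimension once the coloring is free. A second argument gives the bound $m/d+O(\log d\log m)$ for two thieves, with an absolute implied constant.

The main step is the construction of a partition of a cube into $N$ parts of prescribed volumes that uses $N/d+O_d(1)$ hyperplanes and depends continuously on the volumes.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of mass partitions \cite{RS} grows out of two results. By the ham sandwich theorem \cite{ST}, \emph{one hyperplane can halve any $d$ measures in $\rr^d$}. By the necklace splitting theorem, proved by Hobby and Rice \cite{HR} for $r=2$ and by Alon \cite{Alon} in general, \emph{$r$ thieves can share $m$ measures on a line fairly by making $m(r-1)$ cuts and distributing the intervals}. In both cases there are as many parameters as equations. A hyperplane has $d$ parameters, so one expects that about $m(r-1)/d$ hyperplanes should suffice in $\rr^d$.

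For two thieves this expectation took the form of Langerman's conjecture \cite{BPS}: $n$ hyperplanes should bisect any $nd$ measures, with the cells distributed as on a chessboard. Hubard and Karasev \cite{HK} proved it when $d$ is a power of two. For $2^a\le d<2^{a+1}$ and odd $n$, Blagojevi\'c, Dimitrijevi\'c Blagojevi\'c, Karasev and Kliem \cite{BDKK} bisect $2^a(n-1)+d$ measures, which can be nearly a factor of two short. Hubard and Sober\'on \cite{HS} extended the theorem of \cite{HK} to a parity criterion for families of parallel hyperplanes. They also showed that the conjecture fails for six measures in $\rr^3$.

Less is known for more thieves. The theorems of \cite{dLZ,KRS} prescribe the directions of the cuts and use $m(r-1)$ of them. Blagojevi\'c and Sober\'on \cite{BS} do gain from the dimension, but they count convex pieces. Their partitions use about $2m/(d+1)$ hyperplanes when $r=2$. For an odd prime $r$ they use one power diagram, with up to $\binom r2$ walls, for about every $d$ measures. Advani and Asudeh \cite{AA} recently studied the number of full lines needed for two finite point sets in the plane, and gave an algorithm that uses at most $r+\log_2(r+1)-2$ lines. To our knowledge, the asymptotic number of hyperplanes as $m\to\infty$ was known only when $d=1$, or when $d$ and $r$ are both powers of two.

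\subsection{Our result}

We show that the parameter count is correct, up to a bounded error, for all $d$ and $r$.

A {\bf mass} is a Borel probability measure on $\rr^d$ that vanishes on hyperplanes. An arrangement {\bf splits} the masses $\mu_1,\dots,\mu_m$ among $r$ thieves if its cells can be colored with $r$ colors so that each color class has measure $1/r$ in every $\mu_k$. Let $h(d,m,r)$ be the least $n$ such that any $m$ masses in $\rr^d$ can be split among $r$ thieves by at most $n$ hyperplanes. Let $\omega(r)$ be the number of distinct primes dividing $r$.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is a constant $C_d$ such that, for all $m\ge1$ and $r\ge2$,
\[
\frac{m(r-1)}{d}\le h(d,m,r)\le\frac{m(r-1)}{d}+C_d\,\omega(r).
\]
One can take $C_1=0$ and $C_2=1$.
\end{theorem}

The lower bound is the standard one; see \cite{BS}. Here are some instances of the upper bound.

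\begin{itemize}
\item The case $d=1$ is Alon's theorem.
\item If $d=2$ and $r$ is a prime power, then $h$ is determined to within one line. For $d=m=2$ and any $r$ we get $r-1+\omega(r)$ lines, to be compared with \cite{AA}.
\item For $r=2$, any $nd$ masses can be bisected by $n+C_d$ hyperplanes. The coloring need not be the chessboard coloring.
\end{itemize}

The constant $C_d$ must grow with $d$ (Section~\ref{sec:lower}). The value we obtain is large, of the form $2^{2^{O(d)}}$. For two thieves, a different proof gives an error that is small in every dimension, although it depends mildly on $m$.

\begin{theorem}\label{thm:two}
Let $n=\lfloor m/d\rfloor+1$, and let $\alpha(n)$ be the number of ones in the binary expansion of $n$. Then
\[
h(d,m,2)\le n-1+2\alpha(n)\lfloor\log_2d\rfloor\le\frac md+2\log_2d\cdot\log_2\Big(\frac md+2\Big).
\]
\end{theorem}

For example, nine planes bisect any $23$ masses in $\rr^3$, where the bounds quoted from \cite{BDKK,BS} give $19$.

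Our method also applies in the setting of Hubard and Sober\'on. If the coloring is free and a few extra hyperplanes are allowed, then no parity condition is needed, and there may be more than two thieves.

\begin{theorem}\label{thm:parallel}
Let $L_1,\dots,L_n$ be non-zero linear subspaces of $\rr^d$, of which $t$ are distinct. Let $k_1,\dots,k_n$ be positive integers and let $q$ be a prime power. If
\[
m(q-1)\le\sum_{i=1}^n(\dim L_i+k_i-1),
\]
then any $m$ masses can be split among $q$ thieves by an arrangement $\mathcal F_0\cup\mathcal F_1\cup\dots\cup\mathcal F_n$ in which $|\mathcal F_0|=O_d(t)$ and, for $i\ge1$, the family $\mathcal F_i$ consists of at most $k_i$ parallel hyperplanes with normal vector in $L_i$.
\end{theorem}

Behind Theorem~\ref{thm:main} is a statement in which no masses appear. Write
\[
\Delta^N_\eta=\{y\in\rr^N: y_1+\dots+y_N=1,\ y_j\ge\eta\text{ for all }j\}.
\]

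\begin{theorem}\label{thm:family}
For every $d$ there is a constant $C_d$, with $C_1=0$ and $C_2=1$, such that the following holds. For all $N\ge1$ and $0<\eta<1/N$ there are partitions $P_1(y),\dots,P_N(y)$ of $(0,1)^d$, depending continuously on $y\in\Delta_\eta^N$, such that $\vol P_j(y)=y_j$ for all $j$, and each partition is cut out by at most $(N-1)/d+C_d$ hyperplanes.
\end{theorem}

We do not determine the additive term exactly.

\begin{question}
For which $d$ and $r$ is $h(d,m,r)=\lceil m(r-1)/d\rceil$ for all large $m$?
\end{question}

\subsection{Veronese trick}

As in \cite{ST,HS}, a lifting turns hyperplanes into curved cuts. Each cut is then worth its full number of parameters.

\begin{corollary}
Let $D\ge1$ and $k=\binom{d+D}{d}-1$. Any $m$ absolutely continuous probability measures on $\rr^d$ can be split among $r$ thieves by the zero sets of at most $m(r-1)/k+C_k\,\omega(r)$ non-zero polynomials of degree at most $D$. They can also be split by at most $m(r-1)/(d+1)+C_{d+1}\,\omega(r)$ spheres and hyperplanes.
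\end{corollary}

\begin{proof}
Map $\rr^d$ to $\rr^k$ by the non-constant monomials of degree at most $D$, or to $\rr^{d+1}$ by $p\mapsto(p,|p|^2)$. Preimages of hyperplanes are null sets, so the image measures are masses. Apply Theorem~\ref{thm:main} and pull back.
\end{proof}

\subsection{Notation}

\begin{itemize}
\item We put $[n]=\{1,\dots,n\}$ and $e=d-1$. Cells of arrangements are open.
\item Partitions are understood up to null sets. A partition of $\Omega$ is {\bf cut out} by an arrangement if each part is the intersection of $\Omega$ with a union of cells. Continuity of sets refers to the distance $\vol(P\mathbin{\triangle}P')$.
\item Points of $\rr^d$ are written $(p,z)\in\rr^e\times\rr$. The hyperplane $z=\langle a,p\rangle+c$ has {\bf slope} $a$.
\item For $R\subset(0,1)^d$ and $0\le\rho\le\vol R$, we let $R[a,\rho]$ be the part of $R$ strictly above a hyperplane of slope $a$, chosen so that this part has volume $\rho$. It is unique up to a null set. Passing to convergent subsequences of the offsets shows that it depends continuously on $(R,a,\rho)$.
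\item A family of $d$ convex sets in $\rr^{e}$ is {\bf well separated} if no hyperplane of $\rr^e$ meets all of them.
\end{itemize}

\subsection{Summary}

One hyperplane can cut prescribed volumes from $d$ convex sets whose projections to $\rr^{e}$ are well separated. To prove Theorem~\ref{thm:family} we divide the cube into a bounded number of columns, and cut the columns layer by layer. Yao--Yao partitions ensure that the cuts in a layer can be grouped into well separated $d$-tuples. The grouping cannot depend continuously on the volumes, so we change it one layer at a time. At any moment only a bounded number of layers are changing, and only these waste hyperplanes. Theorem~\ref{thm:main} then follows as in the topological proof of necklace splitting.

\section{Willard's partition revisited}\label{sec:plane}

In the plane, Theorem~\ref{thm:family} is a weighted form of a construction of Willard \cite{Wil}. We derive it from a lemma that will be used twice more. When all the functions $f_i^u$ coincide, the lemma is a version of the theorem of B\'ar\'any, Hubard and Jer\'onimo \cite{BHJ}.

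\begin{lemma}\label{lem:cut}
Let $R_1,\dots,R_k$ be non-empty bounded open convex sets in a Euclidean space, and let $z$ be one of the coordinates. For each $i$, let $u\mapsto f_i^u$ be a linear map from $\rr^k$ to the affine functions that do not involve $z$. Suppose that
\begin{equation}\label{eq:sign}
\text{for every $u\ne0$ there is an $i$ such that $f_i^u$ has no zero in $R_i$.}
\end{equation}
Then, for any numbers $0<c_i<\vol R_i$, there is exactly one $u$ such that $\vol(R_i\cap\{z<f_i^u\})=c_i$ for all $i$. As long as these hypotheses hold, $u$ depends continuously on the sets $R_i$, the maps $f_i$ and the numbers $c_i$.
\end{lemma}

\begin{proof}
Let $\Phi_i(u)=\vol(R_i\cap\{z<f_i^u\})$. The map $\Phi$ is continuous. Let $W$ be the preimage of the open box $\prod_i(0,\vol R_i)$. It consists of those $u$ for which the hyperplane $z=f_i^u$ meets $R_i$ for every $i$.

Choose points $p_i\in R_i$. By \eqref{eq:sign}, the linear map $u\mapsto(f_i^u(p_i))_i$ is injective, hence bijective. Solving $f_i^u(p_i)=z(p_i)$ shows that $W\neq\emptyset$.

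Let $u,u'\in W$ be distinct. By \eqref{eq:sign} we may assume that $f_i^u<f_i^{u'}$ on some $R_i$. The set $R_i\cap\{f_i^u<z<f_i^{u'}\}$ is open and non-empty, so $\Phi_i(u)<\Phi_i(u')$. Thus $\Phi$ is injective on $W$, and $\Phi(W)$ is open by invariance of domain.

Now take a sequence of data converging to $(R_i,f_i,c_i)$, and suppose that its terms have solutions $u_\nu$. If these are unbounded, we may assume that $|u_\nu|\to\infty$ and $u_\nu/|u_\nu|\to w$. Some $f_i^w$ has constant non-zero sign on $R_i$. The corresponding cutting functions tend pointwise to $+\infty$ on $R_i$, or pointwise to $-\infty$. This forces $c_i\in\{0,\vol R_i\}$, a contradiction. So the $u_\nu$ are bounded, and every limit point solves the limit problem. It follows that $\Phi(W)$ is closed in the box, and hence equal to it. Together with uniqueness, this also proves continuity.
\end{proof}

Condition \eqref{eq:sign} holds if $R_1,\dots,R_d\subset\rr^d$ project into well separated subsets of $\rr^e$ and every $f_i^u$ is the affine function on $\rr^e$ with coefficient vector $u\in\rr^d$.

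Note also that a family of partitions into $N'\ge N$ parts, available for every $\eta$, gives a family of partitions into $N$ parts. Divide $y_N$ into $N'-N+1$ equal summands and merge the corresponding parts.

\begin{proof}[Proof of Theorem~\ref{thm:family} for $d\le2$]
For $d=1$ take consecutive intervals. For $d=2$ let $\ell=\lceil N/2\rceil$, and index $2\ell$ volumes as $y_{j,i}$ with $j\in[\ell]$ and $i\in[2]$. A vertical line divides the square into two rectangles of areas $\sum_jy_{j,1}$ and $\sum_jy_{j,2}$. Their projections are disjoint open intervals, so they are well separated. For $j=1,\dots,\ell-1$, Lemma~\ref{lem:cut} gives a line that removes areas $y_{j,1}$ and $y_{j,2}$ from what is left of the two rectangles. The resulting $2\ell$ parts depend continuously on $y$, and we used $\ell\le(N-1)/2+1$ lines.
\end{proof}

This does not extend directly to $d=3$, since any three convex sets that partition a square are met by one line. We will need many columns, and no fixed grouping of them will be available.

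\section{Proof}\label{sec:proof}

Until the end of Section~\ref{sec:layers} we assume $d\ge2$.

\subsection{Yao--Yao partitions with prescribed volumes}

The next lemma is the partition theorem of Yao and Yao \cite{YY}, with unequal volumes. For equal parts, uniqueness of the center was studied by Lehec \cite{Leh}. We include a proof because we need both the weights and the continuity.

\begin{lemma}\label{lem:yao}
Let $R\subset\rr^e$ be a non-empty bounded open convex set, and let $x_\sigma$, for $\sigma\in\{\pm\}^e$, be positive numbers with sum $\vol R$. There is a partition of $R$ into sets of volumes $x_\sigma$, depending continuously on $R$ and $x$, such that every hyperplane misses some part. The partition is cut out by $2^e-1$ hyperplanes, and each part is the intersection of $R$ with $e$ open halfspaces.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_e$ be the coordinates. For every word $\tau$ of length $k<e$ in the letters $\pm$, we will define an affine function $\lambda_\tau$ equal to $p_{k+1}$ minus an affine function of $p_1,\dots,p_k$. Suppose this has been done for all words of length less than $k$. Let $\sigma$ have length $k$, and let $\sigma|i$ denote its prefix of length $i$. For $u=(u_*,(u_\tau)_{|\tau|<k})\in\rr^{2^k}$, put
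\[
R_\sigma=R\cap\{\sigma_{i+1}\lambda_{\sigma|i}>0\text{ for }0\le i<k\},
\qquad
f^u_\sigma=u_*+\sum_{0\le i<k}u_{\sigma|i}\,\lambda_{\sigma|i}.
\]
These data satisfy \eqref{eq:sign}. To see this, let $u\neq0$ and assume, after changing sign, that $u_*\ge0$. Choose the letters of $\sigma$ in order so that $\sigma_{i+1}u_{\sigma|i}\ge0$. If $u_*=0$, begin $\sigma$ with a shortest word $\tau$ for which $u_\tau\ne0$, which is compatible with this rule. On $R_\sigma$, all terms of $f_\sigma^u$ are then non-negative and one is positive.

Assume inductively that $\vol R_\sigma$ is the sum of the weights of the words that begin with $\sigma$. If $k<e$, apply Lemma~\ref{lem:cut} with $z=p_{k+1}$, and put $\lambda_\sigma=p_{k+1}-f_\sigma^u$, where $u$ is chosen so that the same holds for the words of length $k+1$. Each step is continuous in $R$ and $x$.

For every affine function $g$ of $p_1,\dots,p_k$ there is a $u\in\rr^{2^k}$ such that $f_\sigma^u=g$ for all $\sigma$ of length $k$. This follows by induction from linearity and the identities $p_{k+1}=f_\sigma^u+\lambda_\sigma$. For $k=e$, condition \eqref{eq:sign} now says that every hyperplane $\{g=0\}$ misses some $R_\sigma$.
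\end{proof}

Let $\gamma$ be a positive integer, to be fixed below, and let $K=d\,2^{e\gamma}$. Given positive $x_1,\dots,x_K$ with sum $1$, divide $(0,1)^e$ into $d$ boxes by parallel hyperplanes, and subdivide $\gamma$ times using Lemma~\ref{lem:yao}. With the appropriate sums of the $x_i$ as weights, we obtain open convex polytopes
\[
D_1(x),\dots,D_K(x),\qquad\vol D_i(x)=x_i,
\]
that depend continuously on $x$ and are cut out by at most $K-1$ hyperplanes. Each has at most $e(\gamma+2)$ facets, and therefore at most $v=(e(\gamma+2))^e$ vertices. Every hyperplane meets at most $\kappa=(1-2^{-e})^\gamma K$ of them.

Put $b=K^{e-1}(ev)^{e-1}\kappa$. Since $v$ is a polynomial in $\gamma$, the ratio $b/K^e$ tends to $0$ as $\gamma\to\infty$. We fix $\gamma$, depending only on $d$, so that
\begin{equation}\label{eq:gamma}
d\,b<\binom{K/(2d)}{e}.
\end{equation}
A value $\gamma=O(d^32^d)$ is enough.

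\subsection{Well separated families of cells}

A {\bf grouping} is a partition $\pi$ of $[K]$ into blocks of size $d$. It is {\bf good} for convex sets $Q_1,\dots,Q_K\subset\rr^e$ if $(Q_i)_{i\in T}$ is well separated for every block $T\in\pi$. We find good groupings after a subdivision of bounded size. The first half of the proof is a fractional Helly argument for hyperplane transversals, in the spirit of Alon and Kalai \cite{AK}. The second half is a standard exchange argument for hypergraph matchings; compare \cite{DH}.

\begin{lemma}\label{lem:grouping}
Fix $x$, and let $D_i'\subset D_i(x)$ be a homothetic copy of the closure of $D_i(x)$, for each $i$. Let $\mathcal B$ be the arrangement of all hyperplanes spanned by vertices of $D_1',\dots,D_K'$. For any cells $Q_1\subset D_1',\dots,Q_K\subset D_K'$ of $\mathcal B$ there is a good grouping.
\end{lemma}

\begin{proof}
Say that an $e$-element set $T\subset[K]$ is \emph{blocked} at a point $p$ if some hyperplane through $p$ meets $D_i'$ for all $i\in T$.

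This property depends only on the cell of $\mathcal B$ containing $p$. Indeed, consider the determinant that vanishes when $p$ and $e$ further points lie in a hyperplane. It is affine in each point. So it has a zero on $\prod_{i\in T}D_i'$ if and only if its values at tuples of vertices are neither all positive nor all negative. As a function of $p$, each of these values is identically zero or vanishes exactly on a member of $\mathcal B$.

Next we show that at most $b$ sets are blocked at $p$. Let $T$ be blocked by the hyperplane $\{g=0\}$. Consider the affine functions $g'$ with $g'(p)=0$ such that, at every vertex $w$ of the polytopes indexed by $T$, we have $g'(w)\ge0$ if $g(w)\ge0$, and $g'(w)\le0$ if $g(w)\le0$. They form a non-zero pointed polyhedral cone in a space of dimension $e$. An extreme ray of this cone gives a hyperplane that is spanned by $p$ and $e-1$ of these vertices, and that still meets $D'_i$ for all $i\in T$. The vertices belong to polytopes indexed by some $T'\subset T$ with $|T'|=e-1$. There are at most $K^{e-1}$ choices for $T'$, then at most $(ev)^{e-1}$ for the hyperplane, and then at most $\kappa$ for the element of $T\setminus T'$. The product is $b$.

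Call a $d$-element set $T\subset[K]$ an \emph{edge} if $(Q_i)_{i\in T}$ is well separated. If $T$ is not an edge and $i\in T$, then $T\setminus\{i\}$ is blocked at a point of $Q_i$. Hence every index lies in at most $b$ non-edges.

Take a largest family of pairwise disjoint edges, and suppose it does not cover $[K]$. If at least $K/2$ indices are uncovered, each of them lies in at least $\binom{K/2-1}{e}>b$ sets of $d$ uncovered indices. One of these sets is an edge, contradicting maximality.

Otherwise the family has at least $K/(2d)$ edges. Order the elements of each, and pick uncovered indices $i_1,\dots,i_d$. Any $e$ edges of the family give $d$ disjoint sets, the $c$-th of which consists of $i_c$ and the $c$-th elements of the chosen edges. For each $c$, at most $b$ choices make this set a non-edge. By \eqref{eq:gamma}, some choice makes all $d$ sets edges. We can then replace $d-1$ edges by $d$, which again contradicts maximality.
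\end{proof}

\subsection{Subdivisions under deformation}

Fix $0<\eta<1/K$ and let $X=\Delta_\eta^K$, a simplex of dimension $K-1$. The barycentric coordinates of a fine triangulation give the following fact.
\begin{itemize}
\item[(P)] Every open cover of $X$ admits a finite partition of unity such that the closed support of each function lies in a member of the cover, and at most $K$ of the functions are non-zero at any point.
\end{itemize}
Put $A=K+K(Kv)^e$ and $S=(A+1)^e$. These numbers depend only on $d$.

\begin{lemma}\label{lem:subdivision}
There are a finite set $\Sigma$ and partitions of each $D_i(x)$ into possibly empty open convex sets $Q_{i,\sigma}(x)$, $\sigma\in\Sigma$, depending continuously on $x\in X$, with the following properties.
\begin{enumerate}
\item[(a)] For each $x$, the sets $Q_{i,\sigma}(x)$ are cut out by at most $A$ hyperplanes. In particular, at most $S$ of them are non-empty.
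\item[(b)] Let $s\in\Sigma^K$ and $x^0\in X$ satisfy $\vol Q_{i,s_i}(x^0)\ge\eta$ for all $i$. Then some grouping is good for $Q_{1,s_1}(x),\dots,Q_{K,s_K}(x)$ for all $x$ in a neighborhood of $x^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $x\in X$, choose the polytopes of Lemma~\ref{lem:grouping} so that $\vol(D_i(x)\setminus D_i')<\eta$ for all $i$. These inequalities persist in a neighborhood of $x$. By (P), we obtain a partition of unity $(\varphi_\alpha)$, with polytopes $D'_{\alpha,i}$ and an arrangement $\mathcal B_\alpha$ for each $\alpha$, such that
\begin{equation}\label{eq:small}
\vol(D_i(x)\setminus D'_{\alpha,i})<\eta\qquad\text{whenever }\varphi_\alpha(x)>0.
\end{equation}
Each $\mathcal B_\alpha$ has at most $(Kv)^e$ hyperplanes. Write each of them as the zero set of an affine function $g$ with $|g|<1$ on the cube, and put
\[
g_x=g+\max\{0,1-2K\varphi_\alpha(x)\}.
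\]
Let $\Sigma$ be the set of sign vectors indexed by all the pairs $(\alpha,g)$. Let $Q_{i,\sigma}(x)$ be the set of points of $D_i(x)$ at which the functions $g_x$ have the strict signs $\sigma$. These sets depend continuously on $x$.

If $\varphi_\alpha(x)=0$, then $g_x>0$ on the cube. So at most $K$ indices $\alpha$ contribute hyperplanes at any given $x$. An arrangement of at most $A$ hyperplanes in $\rr^e$ has at most $S$ cells, and (a) follows.

For (b), choose $\alpha$ with $\varphi_\alpha(x^0)\ge1/K$. On the neighborhood $\{\varphi_\alpha>1/(2K)\}$ of $x^0$ we have $g_x=g$ for all the functions belonging to $\mathcal B_\alpha$. Throughout this neighborhood, $Q_{i,s_i}(x)$ therefore lies in one fixed cell $Q_i$ of $\mathcal B_\alpha$. By \eqref{eq:small} at $x^0$, the cell $Q_i$ meets $D'_{\alpha,i}$. Since $\mathcal B_\alpha$ contains the facet hyperplanes of this polytope, $Q_i\subset D'_{\alpha,i}$. Now apply Lemma~\ref{lem:grouping}.
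\end{proof}

\subsection{Sharing the cuts}\label{sec:layers}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Suppose first that $N=\ell K$. Index the volumes as $y_{j,i}$, where $j\in[\ell]$ is the \emph{layer} and $i\in[K]$ is the \emph{column}. Put
\[
t_{j,i}=y_{1,i}+\dots+y_{j,i},\qquad t_{0,i}=0,\qquad x_i=t_{\ell,i}.
\]
Then $x\in X$, and we use the sets $Q_{i,\sigma}=Q_{i,\sigma}(x)$ of Lemma~\ref{lem:subdivision}. Fix an order on $\Sigma$. Following this order, divide $[0,x_i]$ into consecutive closed intervals $J_{i,\sigma}$ of lengths $\vol Q_{i,\sigma}$. Let $\rho^j_{i,\sigma}$ be the length of $J_{i,\sigma}\cap[t_{j,i},\infty)$.

\medskip\noindent
\textbf{Step 1: the partition determined by a choice of slopes.}
Given continuous functions $a_{j,i}\colon\Delta^N_\eta\to\rr^e$, define
\[
R^0_{i,\sigma}=Q_{i,\sigma}\times(0,1),\qquad
R^j_{i,\sigma}=R^{j-1}_{i,\sigma}[a_{j,i},\rho^j_{i,\sigma}],\qquad
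P_{j,i}=\bigcup_{\sigma\in\Sigma}\big(R^{j-1}_{i,\sigma}\setminus R^j_{i,\sigma}\big).
\]
The sets $R^j_{i,\sigma}$ are open and convex. The sets $P_{j,i}$ partition the cube, depend continuously on $y$, and have volumes $y_{j,i}$.

Passing from $R^{j-1}_{i,\sigma}$ to $R^j_{i,\sigma}$ requires a cut only if $0<\rho^j_{i,\sigma}<\rho^{j-1}_{i,\sigma}$. This happens exactly when $t_{j,i}$ is interior to $J_{i,\sigma}$, and so for at most one $\sigma$. Thus every layer uses at most $K$ hyperplanes, whatever the slopes are.

\medskip\noindent
\textbf{Step 2: assigning groupings to layers.}
For $s\in\Sigma^K$, let $X_s$ be the closed set of those $x\in X$ with $\vol Q_{i,s_i}(x)\ge\eta$ for all $i$. For a grouping $\pi$, let $U_{s,\pi}$ be the interior, relative to $X$, of the set of $x$ at which $\pi$ is good for $(Q_{i,s_i}(x))_i$. By Lemma~\ref{lem:subdivision}(b), the sets $U_{s,\pi}$ together with $X\setminus X_s$ cover $X$. By (P) there are continuous functions $\psi_{s,\pi}\ge0$, with closed supports in $U_{s,\pi}$, such that $\sum_\pi\psi_{s,\pi}\le1$, with equality on $X_s$. For each $s$, at most $K$ of them are non-zero at any point.

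Fix an order on the groupings. For each $s$, lay out consecutive intervals $I_{s,\pi}\subset[0,\ell]$ of lengths $\ell\,\psi_{s,\pi}(x)$, starting at $0$. Let $\theta_{j,s,\pi}$ be the length of $[j-1,j]\cap I_{s,\pi}$. Finally put
\[
\delta_{j,s}=\min_i\dist(t_{j,i},\rr\setminus J_{i,s_i}),\qquad\beta_{j,s}=\chi(\delta_{j,s}),
\]
where $\chi$ is continuous, equal to $0$ on $[0,\eta/4]$, and equal to $1$ on $[\eta/2,\infty)$. All these quantities are continuous in $y$. For given $y$ and $j$, at most one $s$ has $\delta_{j,s}>0$.

\medskip\noindent
\textbf{Step 3: the slopes.}
We proceed by induction on $j$, so the sets $R^{j-1}_{i,\sigma}$ are already defined and continuous. Consider the relatively open set
\[
O_{j,s,\pi}=\{y:\delta_{j,s}>0,\ x\in U_{s,\pi}\}.
\]
For $y$ in this set and $T\in\pi$, Lemma~\ref{lem:cut} gives a unique non-vertical hyperplane $H_T$ that leaves volume $\rho^j_{i,s_i}$ of $R^{j-1}_{i,s_i}$ above it, for every $i\in T$. Its slope $g_{j,s,\pi,T}$ is continuous on $O_{j,s,\pi}$. Writing $\pi(i)$ for the block that contains $i$, we set
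\begin{equation}\label{eq:slope}
a_{j,i}=\sum_{s,\pi}\beta_{j,s}\,\theta_{j,s,\pi}\,g_{j,s,\pi,\pi(i)}.
\end{equation}
The closed support of $\beta_{j,s}\theta_{j,s,\pi}$ lies in $O_{j,s,\pi}$. Hence each summand, extended by zero, is continuous on $\Delta^N_\eta$. This completes the construction.

\medskip\noindent
\textbf{Step 4: counting hyperplanes.}
Fix $y$. Call layer $j$ {\bf regular} if $\delta_{j,s}\ge\eta/2$ and $\theta_{j,s,\pi}=1$ for some $s$ and $\pi$. In that case all the other coefficients in \eqref{eq:slope} vanish, and $a_{j,i}$ is the slope of $H_{\pi(i)}$. The slope and the volume determine the cut, so column $i$ is cut by $H_{\pi(i)}$ itself. A regular layer therefore uses at most $K/d$ hyperplanes. There are two ways in which a layer can fail to be regular.

\emph{Case 1: no $s$ has $\delta_{j,s}\ge\eta/2$.} Then some $t_{j,i}$ is at distance less than $\eta/2$ from an endpoint of an interval $J_{i,\sigma}$ of positive length. There are at most $2S$ such endpoints in all the columns together. Each accounts for at most one $j$, since $t_{j+1,i}-t_{j,i}\ge\eta$. So this case contains at most $2S$ layers.

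\emph{Case 2: some $s=s(j)$ has $\delta_{j,s}\ge\eta/2$, but no $\theta_{j,s,\pi}$ equals $1$.} Each coordinate of $s(j)$ is non-decreasing in $j$. Thus every new value of $s(j)$ involves a non-empty set $Q_{i,\sigma}$ that no earlier value involved, and at most $S$ values occur. If $s$ is one of them, then all the intervals $J_{i,s_i}$ have length at least $\eta$, so $x\in X_s$. Hence $[0,\ell]$ is covered by at most $K$ of the consecutive intervals $I_{s,\pi}$. All but at most $K-1$ of the intervals $[j-1,j]$ lie inside one of them. So this case contains at most $(K-1)S$ layers.

Including the vertical hyperplanes from Lemma~\ref{lem:subdivision}(a), the partition is cut out by at most
\[
\frac{\ell K}{d}+K(K+1)S+A
\]
hyperplanes. For general $N$, take $\ell=\lceil N/K\rceil$ and merge parts as in Section~\ref{sec:plane}. The theorem follows with $C_d=K(K+1)S+A+K$, which is $2^{2^{O(d)}}$.
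\end{proof}

\subsection{From continuous partitions to fair splittings}

Let $\Omega\subset\rr^d$ be a non-empty bounded open set. We first reduce the problem to approximate splittings of measures with bounded densities.

\begin{lemma}\label{lem:limit}
Suppose that for any $m$ probability measures on $\Omega$ with bounded densities, and any $\varepsilon>0$, the cells of some arrangement of at most $n$ hyperplanes can be distributed among $r$ thieves so that all shares are within $\varepsilon$ of $1/r$. Then $h(d,m,r)\le n$. The splitting arrangements can be taken to be limits of homothetic copies of the approximate ones, where hyperplanes may escape to infinity.
\end{lemma}

\begin{proof}
Approximate each mass $\mu_k$ weakly by probability measures $\mu_k^\nu$ with bounded densities and compact supports. After a homothety we can apply the hypothesis to these, with $\varepsilon=1/\nu$. Describe the resulting arrangement by $n$ affine functions with unit coefficient vectors, using constants for missing hyperplanes. Describe the distribution by a map $\{\pm\}^n\to[r]$. Along a subsequence, this map is fixed and the functions converge.

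Let $\Gamma^\nu_\sigma$ and $\Gamma_\sigma$ be the open sets on which the functions, respectively their limits, have the signs $\sigma$. Every compact subset of $\Gamma_\sigma$ lies in $\Gamma_\sigma^\nu$ for large $\nu$. Hence $\liminf\mu_k^\nu(\Gamma_\sigma^\nu)\ge\mu_k(\Gamma_\sigma)$. As $\mu_k$ is a mass, the right-hand sides add up to $1$. It follows that $\mu_k^\nu(\Gamma_\sigma^\nu)\to\mu_k(\Gamma_\sigma)$ for every $\sigma$, so the limit distribution is fair.
\end{proof}

We use the following case of Volovikov's theorem \cite{Vol}. \emph{Let $G$ be a non-trivial elementary abelian $p$-group, and let $W$ be a real representation of $G$ without non-zero fixed vectors. If $\dim W<N$, then every continuous equivariant map from the $N$-fold join $G^{*N}$ to $W$ has a zero.}

\begin{lemma}\label{lem:join}
Let $q$ be a prime power and $N>m(q-1)$. Suppose that for every $0<\eta<1/N$ there are partitions $P_1(y),\dots,P_N(y)$ of $\Omega$, continuous in $y\in\Delta^N_\eta$ and each cut out by at most $n$ hyperplanes, with $\vol P_j(y)\le\sqrt{y_j}$. Then these arrangements satisfy the hypothesis of Lemma~\ref{lem:limit} for $r=q$.
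\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_m$ have densities at most $\Lambda$. Index the thieves by an elementary abelian group $G$ of order $q$. For a point $t_1g_1+\dots+t_Ng_N$ of $G^{*N}$, put $y_j=\eta+(1-N\eta)t_j$ and
\[
F_{k,g}=\sum_{j:\,g_j=g}\min\{1,t_j/\eta\}\,\mu_k(P_j(y)),\qquad k\in[m],\ g\in G.
\]
The matrix $F$ is continuous and equivariant. Subtracting from each row its mean gives a map to a representation of dimension $m(q-1)$ without non-zero fixed vectors. So there is a point at which every row of $F$ is constant.

Give $P_j(y)$ to thief $g_j$, or to anyone if $t_j=0$. The share of $\mu_k$ held by $g$ exceeds $F_{k,g}$ only because of parts with $t_j<\eta$, and these have $y_j<2\eta$. Hence all shares are within $N\Lambda\sqrt{2\eta}$ of each other, and therefore of $1/q$. Now take $\eta$ small.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
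For a prime power $q$, apply Theorem~\ref{thm:family} with $N=m(q-1)+1$. Since $y_j\le\sqrt{y_j}$, the two lemmas give
\[
h(d,m,q)\le m(q-1)/d+C_d.
\]

For general $r$ we factor, as in \cite{Alon}. Split the masses among $r'$ groups of thieves. Restricting each mass to the region of each group and normalizing gives $mr'$ masses. Split all of them among $q$ thieves with one further arrangement, and overlay the two arrangements. This shows that
\[
h(d,m,r'q)\le h(d,m,r')+h(d,mr',q).
\]
Since $m(r'-1)+mr'(q-1)=m(r'q-1)$, the bound follows by induction on $\omega(r)$.
\end{proof}

\section{Two thieves}

For two thieves, symmetry can take the place of separation. We let each hyperplane cut up to $d$ parts, and use the freedom to exchange its two sides. The resulting groups are iterated wreath products, similar to those in Gromov's proof of the waist inequality \cite{Gro}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
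The second inequality holds because $\alpha(n)\le\log_2(n+1)$. For the first, we may add masses and assume $m=nd-1$. Write the binary expansions $n=\sum_{k\in E}2^k$ and $d=\sum_{b\in F}2^b$, and let $t=\max F=\lfloor\log_2d\rfloor$.

\medskip\noindent
\textbf{The cuts.}
We start with the cube divided into parallel slabs, indexed by $I=E\times F$. A \emph{round} is specified by a family $\mathcal T$ of disjoint subsets of the current index set $I$, all of the same size $c\le d$. For each $T\in\mathcal T$, one new hyperplane divides each part $i\in T$ into two parts $i^+$ and $i^-$, possibly empty. We write $T^\pm=\{i^\pm:i\in T\}$.

For each $k\in E$, we first perform $t$ rounds with one hyperplane each. In the $j$-th of them, $T$ consists of the $2^{j-1}$ current descendants of each slab $(k,b)$ with $b\ge j$; note that $|T|\le d$. After these rounds the slab $(k,b)$ has $2^b$ descendants. The descendants of all the slabs $(k,b)$ thus form a set $T$ of size $d$. We then perform $k$ more rounds, with the families $\{T\}$, $\{T^+,T^-\}$, $\{T^{++},T^{+-},T^{-+},T^{--}\}$, and so on.

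In the end $|I|=\sum_{k\in E}d\,2^k=m+1$. As $|F|\le t+1$, the number of hyperplanes is
\[
|E||F|-1+|E|\,t+\sum_{k\in E}(2^k-1)\le n-1+2t|E|.
\]

\medskip\noindent
\textbf{The configuration space.}
At each stage we have a product of spheres $Z$ and a finite group $G$. The group acts freely on $Z$, and it permutes the descendants of each slab. Initially $Z$ is a point and $G$ is trivial. A round replaces them by
\[
Z'=Z\times(S^c)^{\mathcal T},\qquad G'=\{\pm1\}^{\mathcal T}\rtimes G.
\]
Here $S^c$ is the unit sphere of the space of affine functions of the first $c$ coordinates, and the factor indexed by $T$ specifies the cut of the parts in $T$. Each family $\mathcal T$ above is $G$-invariant, so $G$ permutes the factors, and it acts on the new indices by $g(i^\pm)=(gi)^\pm$. The sign indexed by $T$ acts antipodally on its factor and exchanges $i^+$ with $i^-$ for all $i\in T$. The action of $G'$ on $Z'$ is again free.

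Let $V\subset\rr^I$ consist of the vectors whose sum over the descendants of each slab is zero. We claim that $\dim V=\dim Z$, and that the bundle $Z\times_GV\to Z/G$ has non-zero top Stiefel--Whitney class. This is trivial at the start. In a round, taking sums and differences of the coordinates $i^+$ and $i^-$ gives
\[
V'\cong V\oplus\bigoplus_{T\in\mathcal T}\rr^T.
\]
The map $Z'/G'\to Z/G$ is a bundle with fiber $(\rr P^c)^{\mathcal T}$. The first summand gives a vector bundle pulled back from the base. On a fiber, the second gives the sum of $c$ copies of the tautological line bundle of each factor, and this sum has non-zero top class. The claim follows by integration along the fiber, modulo $2$.

After the last round, consider $Z\times S(\rr^I)$ with the diagonal action of $G$. Let an additional factor $\{\pm1\}$ act antipodally on $S(\rr^I)$ and on $\rr^m$, and trivially on $Z$ and $V$. Let $G$ act trivially on $\rr^m$. The same argument, now with fiber $\rr P^m$, shows that $V\oplus\rr^m$ gives a bundle with non-zero top class. Hence every continuous $(G\times\{\pm1\})$-equivariant map $Z\times S(\rr^I)\to V\oplus\rr^m$ has a zero.

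\medskip\noindent
\textbf{The test map.}
By Lemma~\ref{lem:limit}, we may assume that the masses lie in the unit cube and have densities at most $\Lambda$. Given $(\zeta,u)\in Z\times S(\rr^I)$, let the volume of each slab be the sum of $u_i^2$ over its descendants. Make the cuts specified by $\zeta$, and call the resulting parts $P_i$. The map with components
\[
\vol P_i-u_i^2\quad(i\in I),\qquad\qquad
\sum_{i\in I}\sgn(u_i)\min\{\mu_k(P_i),\Lambda u_i^2\}\quad(k\in[m])
\]
is continuous and equivariant, and takes values in $V\oplus\rr^m$. At a zero we have $\mu_k(P_i)\le\Lambda\vol P_i=\Lambda u_i^2$. So $\sum_i\sgn(u_i)\mu_k(P_i)=0$ for all $k$, and the parts with $u_i=0$ are null. Coloring $P_i$ by the sign of $u_i$ bisects every mass.
\end{proof}

\section{Families of parallel hyperplanes}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Put $M=\sum_i(\dim L_i+k_i-1)$. We construct continuous families of partitions with more than $M$ parts, cut out by arrangements of the required form.

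Suppose first that $L_i=\rr^d$ for all $i$. For $d=1$ take $M+1$ consecutive intervals. For $d\ge2$, use the construction of Section~\ref{sec:layers} with $\ell=\lfloor nd/K\rfloor+1$ layers. Number the blocks of every grouping from $1$ to $K/d$, and assign distinct pairs $(j,c)\in[\ell]\times[K/d]$ to the indices $i\in[n]$. If $i$ is assigned $(j,c)$, define $a_i'$ by formula \eqref{eq:slope} for layer $j$, with the $c$-th block of $\pi$ in place of $\pi(i)$. This slope is continuous. When layer $j$ is regular, it is the slope of the $c$-th hyperplane of that layer.

Now subdivide one of the parts by successive cuts, each removing a prescribed volume, using $k_i-1$ cuts of slope $a'_i$ for each $i$. We get a continuous family of partitions with prescribed volumes and $\ell K+\sum_i(k_i-1)>M$ parts. Let $\mathcal F_i$ consist of these $k_i-1$ hyperplanes, together with the $c$-th hyperplane of layer $j$ if that layer is regular. Every remaining hyperplane is vertical, belongs to a layer that is not regular, or corresponds to one of at most $K/d$ unassigned pairs. There are $O_d(1)$ of them, and they form $\mathcal F_0$.

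In general, divide $[n]$ into $t$ classes according to the subspace $L_i$. For each class, carry out this construction in a unit cube of its subspace, centered at the origin, and take preimages under the orthogonal projection. This gives partitions of the ball $\Omega$ of radius $1/2$ about the origin, in which each part has at most its prescribed volume.

Let $y$ have one coordinate for each part of each class, and let $Y_\tau$ be the sum of the coordinates of class $\tau$. Divide $\Omega$ into parallel slabs of widths $Y_1,\dots,Y_t$, adding $t-1$ hyperplanes to $\mathcal F_0$. In slab $\tau$, use the partition of class $\tau$ with parameters $y_j/Y_\tau$. Part $j$ then has volume at most $\min\{Y_\tau,y_j/Y_\tau\}\le\sqrt{y_j}$, so Lemmas~\ref{lem:join} and~\ref{lem:limit} apply. The conditions on the families $\mathcal F_i$ are preserved by homotheties and by limits.
\end{proof}

\section{Necessity of the bounds}\label{sec:lower}

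\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $m(r-1)$ disjoint congruent balls such that no hyperplane meets more than $d$ of them. Small balls around points in general position will do. Divide them into $m$ sets of $r-1$ balls, and let $\mu_k$ be uniform on the $k$-th set. Each ball carries a fraction $1/(r-1)>1/r$ of its mass, so it cannot go to a single thief. Every ball must therefore be met by a hyperplane, which requires at least $m(r-1)/d$ hyperplanes.
\end{proof}

The additive term cannot be removed. One line does not split a mass among three thieves, so the value $C_2=1$ is best possible. More generally, $n$ hyperplanes have at most $2^n$ cells, so $h(d,1,r)\ge\log_2r$. Taking for $r$ the largest power of two not exceeding $d+1$ gives $C_d\ge\lfloor\log_2(d+1)\rfloor-1$.

\end{document}
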